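# Automorphisms and twisted forms of the finite simple Lie conformal superalgebras of Cartan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Pianzola computed the automorphisms of $K_1,K_2,K_3$ over differential integral domains and classified their twisted loop forms. We compute the automorphisms of $W_N$, $S_N$, $K_N$, $K_4'$ and $CK_6$ over every differential ring. For every finite simple Lie conformal superalgebra other than a current algebra, we then classify all faithfully flat forms over any differential field or Dedekind domain. Over $\mathbb C[t^{\pm1}]$ we list the forms and decide when their Lie superalgebras are isomorphic.

## 1. Introduction

A *differential ring* is a commutative $\mathbb C$-algebra $D$ with a $\mathbb C$-linear derivation $\delta$. Write $r'=\delta r$ and $D^\delta=\ker\delta$. The nilradical $\operatorname{Nil}D$ is $\delta$-stable.

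We use the $D$-Lie conformal superalgebras of [KLP]. These are modules over $D[\partial]$, where $\partial r=r\partial+r'$, with products satisfying the usual axioms and
$$a_{(n)}(rb)=r(a_{(n)}b),\qquad (ra)_{(n)}b=\sum_j \frac{r^{(j)}}{j!}\,a_{(n+j)}b.\tag{1}$$
The $0$-th product makes $\operatorname{Alg}\mathcal L=\mathcal L/\partial\mathcal L$ a Lie superalgebra.

For a complex conformal superalgebra $A$, let $\operatorname{Aut}(A)(D)$ be the automorphism group of $A_D=A\otimes D$. A *form* of $A$ over $D$ is an $\mathcal L$ with $\mathcal L\otimes_DE\cong A_E$ for some faithfully flat differential extension $E$ of $D$. Put $R=\mathbb C[t^{\pm1}]$ and $\widehat S=\mathbb C[t^q:q\in\mathbb Q]$, with $\delta=d/dt$.

### Previous results

By Fattori and Kac [FK], the finite simple Lie conformal superalgebras other than current algebras are $W_N$, $S_{N,a}$, $\widetilde S_N$, $K_N$ ($N\neq4$), $K_4'$ and $CK_6$. Here $W_0\cong K_0$ and $W_1\cong K_2$, and we write $S_N=S_{N,0}$.

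- Kac, Lau and Pianzola [KLP] developed descent. They classified the forms of $K_2$ and $S_2$ over $R$ that are split by $\widehat S$.
- Chang and Pianzola [CP1] proved that $\operatorname{Aut}(K_N)(D)=O_N(D)$ when $N\le3$ and $D$ is a domain. They deduced that exactly two forms over $R$ are split by $\widehat S$, and that their Lie superalgebras are not isomorphic.
- Chang [Ch] described the automorphism functor of $S_2$. Chang and Pianzola [CP2] treated the large $N=4$ algebra over $\widehat S$.
- Cantarini and Kac [CK1, CK2] described the derivations and automorphisms of the corresponding linearly compact Lie superalgebras. They also studied forms over fields without derivation.
- Chen, Liu and Yang [CLY], in a recent preprint proving the Kac–van de Leur conjecture, identify coefficient algebras twisted by diagonalizable automorphisms in all the families. Their list is stated with possible repetitions.

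### New results

To each $A$ below we attach an algebraic group $G$, a normal subgroup $M$, and the quotient map $p:G\to\Gamma=G/M$.

| $A$ | $G$ | $M$ | $\Gamma$ |
|---|---|---|---|
| $W_N$, $N\ne1$ | $GL_N$ | $G$ | $1$ |
| $K_N$ ($N\ge1$), $K_4'$ | $O_N$ | $G$ | $1$ |
| $CK_6$ | $SO_6$ | $G$ | $1$ |
| $S_N$, $N\ge3$ odd | $GL_N$ | $SL_N$ | $\mathbb G_m$ |
| $S_N$, $N\ge4$ even | $\mathbb G_a\rtimes_{\det}GL_N$ | $SL_N$ | $\mathbb G_a\rtimes\mathbb G_m$ |
| $S_2$ | $SO_4$ | $SL_2$ | $PGL_2$ |

Define
$$H(D)=\{g\in G(D):p(g)\in\Gamma(D^\delta)\}.$$
Section 2 defines a generator $\ell$ corresponding to $d/dt$ and a finite-dimensional space $\mathfrak u$. For $K_N$ and $K_4'$ one has $\mathfrak u=\Lambda^4\mathbb C^N\oplus\Lambda^6\mathbb C^N\oplus\cdots$. For $CK_6$ and $S_2$ one has $\mathfrak u=0$.

**Theorem A.** *There is a morphism of group functors $s:H\to\operatorname{Aut}(A)$ such that, for every differential ring $D$, each automorphism of $A_D$ has a unique expression*
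$$\exp(\operatorname{ad}\nu\ell)\,\exp(\operatorname{ad}Y)\,s(h),\qquad \nu\in\operatorname{Nil}D,\quad Y\in\mathfrak u\otimes D,\quad h\in H(D).$$
*If $D$ is reduced, then $\operatorname{Aut}(A)(D)=U(D)\rtimes H(D)$, where $U(D)=\exp\operatorname{ad}(\mathfrak u\otimes D)$.*

A *connection* on a $\Gamma$-torsor over $D$ is a $\Gamma$-invariant extension of $\delta$ to its coordinate ring.

**Theorem B.** *Let $D$ be a differential field or Dedekind domain. Isomorphism classes of forms of $A$ over $D$ correspond bijectively to isomorphism classes of pairs $(\mathcal P,\nabla)$, where $\mathcal P$ is a $G$-torsor over $D$ and $\nabla$ is a connection on $\mathcal P/M$. Over any reduced $D$, the same holds for forms split by smooth faithfully flat extensions.*

Let $S_N^{a,b}$ be the conformal algebra of vector fields preserving the volume form $e^{\int a}(1+b\,\xi_1\cdots\xi_N)[dt|d\xi]$, as defined in Section 4. For odd $N$ we always take $b=0$, and $z=0$ below.

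**Theorem C.** *The forms over $R$ are as follows.*

1. *$W_N$ ($N\neq1$) and $CK_6$ have only the split form.*
2. *$K_N$ ($N\ge1$) and $K_4'$ have exactly two forms: the split one and the loop algebra twisted by a reflection.*
3. *For $N\ge3$, the forms of $S_N$ are the $S_N^{a,b}$ with $a,b\in R$. One has $S_N^{a,b}\cong S_N^{\tilde a,\tilde b}$ if and only if*
$$\tilde a=a-u'/u,\qquad \tilde b=ub+z'+\tilde az$$
*for some $u\in R^\times$ and $z\in R$. The forms split by $\widehat S$ are the $S_N^{\gamma/t,0}$, with $\gamma\in\mathbb Q/\mathbb Z$.*
4. *The forms of $S_2$ correspond to the orbits of $PGL_2(R)$ on $\mathfrak{sl}_2(R)$ under $Q\mapsto gQg^{-1}+g'g^{-1}$.*

**Theorem D.** *Let $\mathcal L,\widetilde{\mathcal L}$ be forms over $R$ of algebras $A,\widetilde A$ in the table, other than the non-simple $K_4$.*

1. *The abstract complex Lie superalgebras $\operatorname{Alg}\mathcal L$ and $\operatorname{Alg}\widetilde{\mathcal L}$ are isomorphic if and only if $A=\widetilde A$ and their pairs $(\mathcal P,\nabla)$ become isomorphic after a substitution $t\mapsto ct^{\pm1}$, $c\in\mathbb C^\times$. Connections are transported as $1$-forms.*
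2. *Every isomorphism $\mathcal L\to\widetilde{\mathcal L}$ of complex conformal superalgebras is $R$-linear.*

We will see that $S_{N,a}$ and $\widetilde S_N$ are forms of $S_N$. Hence Theorems B–D cover every non-current finite simple Lie conformal superalgebra. Current algebras are not treated.

Compared with [KLP, CP1, Ch, CP2], these results remove the restriction to $N\le4$, determine the full automorphism group over non-reduced rings, and allow general bases and splitting extensions. The last point changes the answer. Most forms in Theorem C(3) correspond to irregular connections. By Theorem D, their Lie superalgebras lie outside the graded special family $\operatorname{Alg}S_N^{\gamma/t,0}$, $\gamma\in\mathbb C$, that appears in [CLY].

The filtration method comes from Rudakov and Cantarini–Kac; see [CK2]. Twisting the divergence by a density goes back to Kac and van de Leur; see [FK]. Recovering points from subalgebras of finite codimension follows ideas of Shanks–Pursell and Grabowski.

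## 2. Preliminaries

### Differential operators

Let $\mathcal L$ be free over $D[\partial]$ with homogeneous basis $v_1,\dots,v_m$. For a differential $D$-algebra $E$ we have $\operatorname{Alg}(\mathcal L\otimes_DE)=\bigoplus Ev_i$, and
$$f\,\partial^n(rv)\equiv(-1)^nf^{(n)}rv\pmod{\operatorname{im}\partial}.\tag{2}$$
Thus $D[\partial]$-linear maps between such modules are the same as matrix differential operators over $D$.

By (1), $(fa)_{(0)}(gb)=\sum_j gf^{(j)}a_{(j)}b/j!$. Taking $f,g$ to be differential indeterminates shows that the $n$-products and the bidifferential Lie bracket determine each other. We use this standard dictionary throughout. An *automorphism over $D$* is therefore an even differential operator, with differential inverse, that preserves the bracket for all $E$. *Derivations over $D$* are defined likewise.

If $t'=1$, then (1) gives
$$a_{(n)}b=\sum_j(-1)^{n-j}\binom nj(t^ja)_{(0)}(t^{n-j}b).\tag{3}$$

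### The algebras

Write $\mathfrak g(E)=\operatorname{Alg}A_E$. Let $\Lambda$ be the Grassmann algebra on $\xi_1,\dots,\xi_N$, and put $\varpi=\xi_1\cdots\xi_N$ and $\varepsilon=\sum\xi_i\partial_i$. We use the following realizations [FK].

For $W_N$, the algebra $\mathfrak g(E)$ consists of the vector fields $X=Pd+\sum P_i\partial_i$ with $P,P_i\in E\otimes\Lambda$. Here $d$ is a formal symbol acting on $E\otimes\Lambda$ as $\delta$. An $E$-linear automorphism $\gamma$ of $E\otimes\Lambda$ acts on vector fields: $\gamma X$ has $d$-coefficient $\gamma(P)$ and acts on functions as $\gamma\circ X\circ\gamma^{-1}$.

For $K_N$, take the fields normalizing the kernel of $\alpha(X)=P+\sum P_i\xi_i$. The map $\alpha$ identifies them with $E\otimes\Lambda$. The derived algebra $K_4'$ has basis $\xi_I$ ($|I|\le3$) and $v_*=-\partial\varpi$. The algebra $CK_6$ is a graded subalgebra of $K_6$.

The algebra $S_N$ is the kernel of the $\mathbb C[\partial]$-linear map given by
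$$\operatorname{div}X=P'+\sum(-1)^{|P_i|}\partial_iP_i.$$
It is a direct summand of $W_N$ as a module.

Set $\deg\xi_i=1$ and $\deg t=e$. Take $e=1$ for $W_N$ and for $S_N$ with $N\ge3$, and $e=2$ otherwise. Write $A=\mathbb C[\partial]\otimes V$ with $V$ graded, so that $\mathfrak g(E)=V\otimes E$ and $\deg(t^nv)=\deg v+en$. Let $T$ be the odd part of $V_{-1}$; it is the odd part of lowest degree.

Put $\mathfrak g^+=\mathfrak g$ and $V^+=V$, except that for $K_4'$ these denote the objects attached to $K_4$. In every case $\mathfrak g^+$ acts on $\mathfrak g$, and we call these derivations $\operatorname{ad}X$ *inner*. We have
$$V^+_{\rm even}=\mathbb C\ell\oplus\mathfrak m\oplus\mathfrak u.$$
Here $\ell$ has degree $-e$, with $\ell\otimes1=d$ and $\operatorname{ad}d=\delta$. The degree-zero part is $\mathfrak m\cong\operatorname{Lie}M$. By definition, $\mathfrak u$ is the part of positive degree.

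The coefficient of $\ell$ equals $P|_{\xi=0}$. It defines a Lie homomorphism
$$\operatorname{vec}:\mathfrak g(E)_{\rm even}\to E\delta,\qquad\text{where } [f\delta,g\delta]=(fg'-f'g)\delta.$$

### Results used

Let $k\supseteq\mathbb C$ be algebraically closed. For $A\ne K_4'$, the algebra $\mathfrak g(k[[t]])=\prod\mathfrak g_j$ is one of the simple linearly compact Lie superalgebras $W(1,N)$, $K(1,N)$, $E(1,6)$, $S(1,N)$ [FK]. Those arising from our table are pairwise non-isomorphic [K]. Let $G_0=GL_N$ for $S_N$ with $N\ge 3$, and $G_0=G$ otherwise.

**(F1)** Every continuous automorphism preserves the filtration $F^j=\prod_{i\ge j}\mathfrak g_i$ [CK2, Theorem 3.4 and §4].

**(F2)** The graded automorphisms act faithfully on $\mathfrak g_{-1}$ [CK2, Proposition 2.1 and Table 1]. They form $GL_1\times GL_N$ if $e=1$, and $k^\times\cdot G_0$ if $e=2$. Hence those fixing $d$ act faithfully on $T$, as $G_0$.

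**(F3)** The continuous derivations of $\mathfrak g(\mathbb C[[t]])$ form $\mathfrak g^+(\mathbb C[[t]])\rtimes\mathfrak a$ [CK1, Proposition 1.8]. For $S_N$ with $N\ge3$, one has $\mathfrak a=\mathbb C\varepsilon\oplus\mathbb C\varpi d$. For $S_2$, the algebra $\mathfrak a\cong\mathfrak{sl}_2$ is the ideal complementary to $\mathfrak m$ in $\mathfrak{so}_4$. Otherwise $\mathfrak a=0$.

In each case $\operatorname{Aut}\mathfrak a=\Gamma$. A continuous homogeneous operator commuting with $d/dt$ is a differential operator with constant coefficients. This applies to $\mathfrak a$ and to $G_0(\mathbb C)$.

These facts also hold for $K_4'$. There $fv_*\mapsto f'\varpi$ exhibits $\mathfrak g(k[[t]])$ as a central extension of $K(1,4)$, with centre $Z=kv_*$ of degree zero. The extension is perfect by (3). Its automorphisms and derivations are therefore determined modulo $Z$, which gives (F2) and (F3). For (F1), each $F^j+Z$ is invariant, and it equals $F^j$ for $j\le0$. For $j>0$ we have $F^j=[F^0,F^j+Z]$, since $F^0$ contains the grading element.

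## 3. Derivations and degrees

**Lemma 1.** *Every derivation over a differential ring $D$ is uniquely $\operatorname{ad}X+a$, with $X\in\mathfrak g^+(D)$ and $a\in\mathfrak a\otimes D^\delta$.*

*Proof.* The coefficients of $\operatorname{ad}X$ are obtained from $X$ by a matrix $B(\delta)$ over $\mathbb C[\delta]$. For each $\lambda\in\mathbb C$ the matrix $B(\lambda)$ is injective, because $\operatorname{ad}(e^{\lambda t}v)\ne0$ for $0\ne v\in V^+$. By Smith normal form, $B$ has a polynomial left inverse. So there is a linear map $\pi$ from operators to $\mathfrak g^+(D)$ with $\pi(\operatorname{ad}X)=X$, given by constant-coefficient differential expressions in the coefficients.

Put $\tilde{\mathfrak a}=\{a-\operatorname{ad}\pi(a):a\in\mathfrak a\}$. These operators have constant coefficients. By (F3), they are exactly the derivations over $\mathbb C[[t]]$ killed by $\pi$.

Let $\theta$ be a derivation over $D$. Subtracting $\operatorname{ad}\pi(\theta)$, assume $\pi(\theta)=0$. For a linear form $\mu:D\to\mathbb C$, the Taylor map
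$$\hat\mu(r)=\sum_n\mu(r^{(n)})\,t^n/n!$$
is $\mathbb C[\delta]$-linear. Both conditions on $\theta$ are linear constant-coefficient differential equations in its coefficients, so $\hat\mu(\theta)\in\tilde{\mathfrak a}$. The coefficients of $t^0$ and $t^1$ give $\mu(\theta)\in\tilde{\mathfrak a}$ and $\mu(\theta')=0$, where $\theta'$ is obtained by differentiating coefficients. As $\mu$ is arbitrary, $\theta\in\tilde{\mathfrak a}\otimes D^\delta$. Uniqueness follows by applying every $\hat\mu$ and (F3). ∎

Conjugation on derivations modulo inner ones now gives a natural homomorphism
$$\kappa:\operatorname{Aut}(A)(D)\to\Gamma(D^\delta).$$

Give the operator $fv\mapsto rf^{(n)}w$ the *degree* $\deg w-\deg v-en$. An operator has degree $\ge j$ if all its terms do. Such bounds add under composition. Degrees are bounded above, so operators of positive degree are nilpotent. The lowest part of $\operatorname{ad}(rv)$ is $r\operatorname{ad}v$, of degree $\deg v$.

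An even operator $\varphi$ of degree $\ge0$ preserves each $V_{\ge j}\otimes E$ and acts $E$-linearly on the successive quotients. Let $\rho(\varphi)\in\operatorname{End}(T)\otimes D$ be its action on the quotient $T\otimes E$. The map $\rho$ is multiplicative.

By Lemma 1, the even derivations of degree $\ge0$ are
$$\mathfrak j(D)=\operatorname{ad}\big((\mathfrak m\oplus\mathfrak u)\otimes D\big)\oplus(\mathfrak a_{\rm even}\otimes D^\delta).$$
Elements of $\mathfrak a_{\rm even}$ have degree $\ge0$ and kill $d$, so they map $\mathfrak g(E)_{\rm even}$ into $\ker\operatorname{vec}$. Hence $\mathfrak j(D)$ is an ideal of the even derivations, with quotient $D\delta$.

The kernel of $\rho$ on $\mathfrak j(D)$ is its part of positive degree. This is $\operatorname{ad}(\mathfrak u\otimes D)$, plus $D^\delta\operatorname{ad}(\varpi d)$ in the case of $S_N$ with $N\ge4$ even.

**Lemma 2.** *Let $D$ be reduced and $\varphi\in\operatorname{Aut}(A)(D)$. Then $\varphi$ has degree $\ge0$, $\rho(\varphi)\in G_0(D)$, and $\operatorname{vec}\circ\varphi=\operatorname{vec}$. If $\rho(\varphi)=1$, then $\varphi-1$ has positive degree.*

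*Proof.* Let $\chi:D\to k$ be a homomorphism to an algebraically closed field. Its Taylor map $D\to k[[t]]$ is a homomorphism of differential rings. It takes $\varphi$ to a continuous automorphism $\varphi_\chi$.

Suppose $fv\mapsto rf^{(n)}w$ is a term of $\varphi$ of negative degree. The coefficient of $t^0w$ in $\varphi_\chi(t^nv)$ is $n!\chi(r)$, and it vanishes by (F1). Since $D$ is reduced and $\chi$ is arbitrary, $r=0$.

Let $\varphi_0$ be the degree-zero part of $\varphi$. Then $\operatorname{gr}\varphi_\chi=\chi(\varphi_0)$ has constant coefficients. It commutes with $\operatorname{ad}d$, and so it fixes $d$. The remaining assertions now hold after applying any $\chi$, by (F2). Hence they hold over $D$. ∎

## 4. Construction of $s$

**Lemma 3.** *There is a morphism $s:H\to\operatorname{Aut}(A)$ such that $s(h)$ has degree $\ge0$, $\rho(s(h))$ is the image of $h$ in $G_0$, and $\kappa(s(h))=p(h)$.*

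*Proof.* The functor $H$ is defined by differential polynomial equations, so it is represented by a differential Hopf algebra. That algebra and its tensor square are reduced, by Cartier's theorem. It therefore suffices to construct $s$ naturally on reduced rings, where the degree bound follows from Lemma 2.

For $g\in GL_N(D)$, put $\zeta_i=\sum_jg_{ji}\xi_j$, and let $\gamma_g$ be the substitution $\xi_i\mapsto\zeta_i$.

**Type $W$.** Take $s(g)=\gamma_g$.

**Type $K$.** For $g\in O_N(D)$ put $q=\sum\zeta_i'\zeta_i$. Consider substitutions $\gamma(\xi_i)=\beta\zeta_i$, where $\beta\in D\otimes\Lambda$ is even with constant term $1$. Using $\zeta_i^2=0$ and orthogonality,
$$\gamma\big(\alpha(\gamma^{-1}X)\big)=P+\sum X(\beta\zeta_i)\beta\zeta_i=(1+\beta^2q)P+\beta^2\sum P_i\xi_i.$$
The kernel of $\alpha$ is spanned by the fields $\partial_j-\xi_jd$. So $\gamma$ preserves it exactly when $\beta^2(1-q)\equiv1\pmod\varpi$. Since $\varpi\zeta_i=0$, there is exactly one such substitution, given by $\beta=(1-q)^{-1/2}$.

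Call it $s(g)$. Substitutions of this shape are closed under composition, so uniqueness makes $s$ multiplicative. On $E\otimes\Lambda$ it is
$$s(g)(f\xi_I)=f\,(1-q)^{1-|I|/2}\,\zeta_I.$$
In particular $\rho(s(g))=g$. For $K_4'$, restrict from $K_4$.

**Type $S$.** For $N\geq2$ and $a,b\in D$, put $\operatorname{div}_aX=\operatorname{div}X+aP$. Define $S_N^{a,b}\subset W_N\otimes D$ as the kernel of the $D[\partial]$-linear map given by
$$X\mapsto\operatorname{div}_a\big((1+b\varpi)X\big).$$

Let $u=\det g$ and $Z=z\varpi d$, where $z\in D$ and $z=0$ for odd $N$. Since $\gamma_g(\varpi d)=u\varpi d$, the automorphisms $\psi_{z,g}=\exp(\operatorname{ad}Z)\gamma_g$ define a group action on $W_N\otimes D$. We claim that
$$\psi_{z,g}(S_N\otimes D)=S_N^{a,b},\qquad a=-u'/u,\quad b=z'+az.\tag{4}$$

The chain rule and $\operatorname{tr}(g^{-1}g')=u'/u$ give $\operatorname{div}_a(\gamma_gX)=\gamma_g(\operatorname{div}X)$. Next, $X\mapsto X+\operatorname{div}_aX$ is a representation on $E\otimes\Lambda$. In it $Z$ acts as $Z+b\varpi$, with exponential $e^{b\varpi}e^Z$. Conjugating by this exponential gives, for $\tilde X=e^{\operatorname{ad}Z}X$,
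$$\operatorname{div}_a\tilde X+\tilde X(b\varpi)=e^Z(\operatorname{div}_aX).$$
Multiplied by $1+b\varpi$, the left side becomes $\operatorname{div}_a((1+b\varpi)\tilde X)$. This proves (4).

Now let $N\ge3$. An element $(z,g)$ lies in $H(D)$ when $z$ and $u$ are constant. Then $a=b=0$, and we let $s(z,g)$ be the restriction of $\psi_{z,g}$. On the basis $(\varpi d,-\varepsilon/N)$ of $\mathfrak a$ it acts by
$$p(z,g)=\begin{pmatrix}u&z\\0&1\end{pmatrix},$$
as required.

**Types $CK_6$ and $S_2$.** There are no even derivations of positive degree. Taking logarithms in Lemma 2 shows that $\rho$ is injective over reduced rings. It remains to lift each $h\in H(D)$ through $\rho$ to an automorphism with $\kappa=p(h)$.

Étale $D$-algebras are reduced and inherit a unique derivation. By injectivity, étale-local lifts descend. Étale-locally, $h$ lifts to $SL_4$, or respectively to $SL_2\times SL_2$. In the latter case the second component is constant, because its image in $PGL_2$ is. Locally, a matrix in $SL_n$ is a product of elementary matrices. So it suffices to lift two kinds of elements.

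The first is a root element $\exp(rx)$ with $x\in\mathfrak m$. The degree-zero part $r\operatorname{ad}x$ of $\operatorname{ad}(rx)$ is nilpotent, so $\operatorname{ad}(rx)$ is nilpotent. Its exponential is a lift with $\kappa=1$.

The second is an element of $SO_4(D^\delta)$. By (F2), $\rho$ maps the algebraic group of graded automorphisms of $S_2$ bijectively, hence isomorphically, onto $SO_4$. This supplies a lift, which acts on $\mathfrak a$ through $p$. ∎

Given any $a,b\in D$, adjoin $u^{\pm1}$ with $u'=-au$. For even $N$, also adjoin $z$ with $z'=b-az$. By (4), this smooth extension splits $S_N^{a,b}$. In particular, $S_{N,a}$ (which is $S_N^{\pm a,0}$, depending on the sign convention) and $\widetilde S_N=S_N^{0,1}$ are forms of $S_N$.

## 5. Proof of Theorem A

The set $U(D)$ is a group, and $s(H(D))$ normalizes it. Indeed, conjugation by $s(h)$ preserves the inner derivations of positive degree.

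**Reduced $D$.** Let $\varphi$ be an automorphism and put $g=\rho(\varphi)$. The operator
$$\varphi'\varphi^{-1}=\delta-\varphi\delta\varphi^{-1}=\operatorname{ad}(d-\varphi d)$$
is inner of degree $\ge0$. Applying $\rho$ gives $g'g^{-1}\in\mathfrak m\otimes D$. Thus $p(g)$ is constant, and $g\in H(D)$.

By Lemma 2, $\log(\varphi s(g)^{-1})$ is a derivation of positive degree. It equals $\operatorname{ad}Y+z\operatorname{ad}(\varpi d)$ with $Y\in\mathfrak u\otimes D$ and $z\in D^\delta$; the second term occurs only for $S_N$ with $N\ge4$ even. Inner derivations form an ideal, so the Campbell–Hausdorff formula gives $\varphi\in U(D)s(H(D))$. The homomorphism $(\rho,\kappa)$ kills $U(D)$ and is injective on $H(D)$. This gives the semidirect product.

**Arbitrary $D$.** Put $\mathfrak n=\operatorname{Nil}D$. Finitely many operators with coefficients in $\mathfrak n$ generate a nilpotent algebra. To see this, suppose they have order $\le m$. Each coefficient of a product of $n$ of them is a sum of monomials $r_1^{(k_1)}\cdots r_n^{(k_n)}$ with $\sum k_i\le mn$. At least $n/2$ factors have $k_i\le2m$, and these lie in a fixed finitely generated nil ideal. So the product vanishes for large $n$. We may therefore use logarithms and exponentials of such operators.

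Modulo $\mathfrak n$, write $\varphi=\exp(\operatorname{ad}\bar Y)s(\bar h)$. The element $\kappa(\varphi)\in\Gamma(D^\delta)$ lifts $p(\bar h)$. Since $p$ is smooth, $\bar h$ lifts to some $h\in G(D)$ with $p(h)=\kappa(\varphi)$. Thus $h\in H(D)$. Lifting $\bar Y$ too and multiplying on the right, we reduce to $\varphi\equiv1\pmod{\mathfrak n}$.

By Lemma 1, $\log\varphi\in\operatorname{ad}(\nu\ell)+\mathfrak j(D)$ for some $\nu\in\mathfrak n$. As $\mathfrak j(D)$ is an ideal,
$$\exp(-\operatorname{ad}\nu\ell)\,\varphi=\exp\theta,\qquad\theta\in\mathfrak j(D),\quad\theta\equiv0\pmod{\mathfrak n}.$$
The $\mathfrak a$-component of $\theta$ is constant, so $g=\exp\rho(\theta)$ lies in $H(D)$. The logarithm of $\exp(\theta)s(g)^{-1}$ lies in the kernel of $\rho$ on $\mathfrak j(D)$. As in the reduced case, $\exp\theta\in U(D)s(H(D))$. This proves existence.

Given two expressions, $\exp(-\operatorname{ad}\nu_1\ell)\exp(\operatorname{ad}\nu_2\ell)$ has degree $\ge0$, so its logarithm lies in $\mathfrak j(D)$. In the quotient $D\delta$, the Campbell–Hausdorff product of $-\nu_1\delta$ and $\nu_2\delta$ is then zero. Hence $\nu_1=\nu_2$. Now $(\rho,\kappa)$ determines $h$, and the logarithm determines $Y$. ∎

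## 6. Forms

### Proof of Theorem B

If $D$ is reduced, its smooth extensions and their tensor products are reduced.

Suppose $D$ is a field or Dedekind domain and $E$ is faithfully flat. Then $E/\operatorname{Nil}E$ is torsion-free, hence again faithfully flat, and it splits every form that $E$ splits. A tensor product of reduced flat $D$-algebras embeds in a tensor product of reduced algebras over the fraction field. The latter is reduced in characteristic zero.

In both situations we may thus work with a class of reduced extensions closed under tensor products. By [KLP, Theorem 2.16], the forms split by $E$ are classified by the Čech set $H^1(E/D,\operatorname{Aut}A)$. By Theorem A, this is $H^1(E/D,U\rtimes H)$.

We claim that its projection to $H^1(E/D,H)$ is bijective. Since $s$ is a section, it suffices to show that every cocycle $\Phi\,s(h)$, with $\Phi\in U(E\otimes_DE)$, is cohomologous to $s(h)$.

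Filter $U$ by $U^j(E)=\exp\operatorname{ad}(\mathfrak u_{\ge j}\otimes E)$. The quotients are $\mathfrak u_j\otimes E$, and $H(E)$ acts on them $E$-linearly because it acts by operators of degree $\ge0$. So $h$ is an ordinary descent datum on $\mathfrak u_j\otimes E$. If $\Phi\in U^j$, its class modulo $U^{j+1}$ is a $1$-cocycle in the Amitsur complex of the descended module. That complex is exact, so a coboundary moves $\Phi$ into $U^{j+1}$. The filtration is finite, and the claim follows.

The trivial pair $(\mathcal P,\nabla)$ has automorphism functor $H$. By descent, $H^1(E/D,H)$ classifies the pairs that become trivial over $E$. These are the pairs for which $\mathcal P$ has an $E$-point with horizontal image in $\mathcal P/M$.

Every pair has such a point over a smooth extension. Indeed, $\mathcal P\to\mathcal P/M$ is a smooth map of affine schemes, so $\nabla$ extends to a derivation of $E=\mathcal O(\mathcal P)$. This ring is smooth and faithfully flat over $D$, and its tautological point has horizontal image. ∎

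### Proof of Theorem C

Torsors over $R$ under reductive group schemes with connected fibres are trivial [P, Theorem 3.1]. So are $\mathbb G_a$-torsors. Thus all $G$-torsors are trivial unless $G=O_N$. This proves (1).

Apply the same vanishing to $SO_N$ and its twist by a reflection, as in [CP1]. It shows that $H^1(R,O_N)\to H^1(R,\mathbb Z/2)=\mathbb Z/2$ is bijective. The loop algebra of a reflection gives the nontrivial class. This proves (2).

In type $S$, the map $G(R)\to\Gamma(R)$ is onto, since its fibres are $M$-torsors. A connection on the trivial $\Gamma$-torsor is an equation $y'y^{-1}=Q$ with $Q\in\operatorname{Lie}\Gamma\otimes R$. So forms correspond to $\Gamma(R)$-gauge classes of $Q$. This proves (4).

For $N\ge3$, split $S_N^{a,b}$ as at the end of Section 4, using $k=(z,\operatorname{diag}(u,1,\dots,1))\in G(E)$. The cocycle is $s(k_1^{-1}k_2)$, where $k_1,k_2$ are the two images of $k$ over $E\otimes_RE$. The corresponding connection is the one for which $p(k)$ is horizontal:
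$$Q=p(k)'p(k)^{-1}=\begin{pmatrix}-a&b\\0&0\end{pmatrix}.$$
Every $Q$ occurs. A gauge transformation by $\begin{pmatrix}u&z\\0&1\end{pmatrix}\in\Gamma(R)$ gives the stated equivalence.

Finally, the form splits over $\widehat S$ exactly when $u'=-au$ and $z'+az=b$ are solvable with $u\in\widehat S^\times$ and $z\in\widehat S$. The first equation means $a\in\mathbb Qt^{-1}$. Keeping only integral powers of $t$ in the second gives $b\in(\delta+a)R$. This completes (3). ∎

## 7. Proof of Theorem D

**Step 0: local structure.** Split $\mathcal L$ over a smooth extension $E$. By Lemma 2 its cocycle has degree $\ge0$. The filtration by the submodules $E[\partial]V_{\ge j}$ therefore descends. Its quotients are $R[\partial]\otimes_RN_j$ with $N_j$ finitely generated projective, hence free. So $\mathcal L$ has an $R[\partial]$-basis $v_1,\dots,v_m$, and $\mathfrak l=\operatorname{Alg}\mathcal L$ is $R^m$ with a bidifferential bracket.

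By descent, $\mathcal L$ is spanned by its products. By Lemma 2, $\operatorname{vec}$ descends to a surjection $\mathfrak l_{\rm even}\to\operatorname{Der}R$.

For $x\in\mathbb C^\times$, put $\mathcal O_x=\mathbb C[[t-x]]$ and $\mathfrak l_x=\mathcal O_x^m$. The Taylor map at a point of $\operatorname{Spec}E$ above $x$ identifies $\mathfrak l_x$ with $\mathfrak g(\mathcal O_x)$. This identification is an invertible differential operator compatible with $\operatorname{vec}$.

**Step 1: the topology is intrinsic.** We show that every subalgebra $\mathfrak h\subset\mathfrak l$ of finite codimension contains $f\mathfrak l$ for some nonzero $f\in R$.

The kernel $\mathfrak h_1$ of the action of $\mathfrak h$ on $\mathfrak l/\mathfrak h$ has finite codimension, and $[\mathfrak h_1,\mathfrak l]\subset\mathfrak h$. Choose $n_0$ such that all $(v_i)_{(n)}v_k$ vanish for $n>n_0$. Choose $f\ne0$ with $t^jfv_i\in\mathfrak h_1$ for all $i$ and $0\le j\le n_0$. By (3), for $n\le n_0$ and $r\in R$, the subalgebra $\mathfrak h$ contains the class of
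$$(fv_i)_{(n)}(rv_k)=\sum_j\frac{rf^{(j)}}{j!}\,(v_i)_{(n+j)}v_k.$$
By descending induction on $n$, it contains the classes of $Rf^{\,n_0+1-n}\big((v_i)_{(n)}v_k\big)$. The products $(v_i)_{(n)}v_k$ generate $\mathcal L$ over $R[\partial]$. By (2), $\mathfrak h$ therefore contains $f^n\mathfrak l$ for large $n$.

Conversely, $f\mathfrak l$ contains a subalgebra of finite codimension: intersect the preimages of $F^j\mathfrak l_x$ over the zeros $x$ of $f$, for large $j$.

Hence any isomorphism $\varphi:\mathfrak l\to\tilde{\mathfrak l}$ extends to the completions, $\prod_x\mathfrak l_x\to\prod_y\tilde{\mathfrak l}_y$. Each factor is perfect and is simple modulo its centre. A closed nonabelian ideal has a noncentral projection to some factor, and bracketing with that factor shows that it contains the factor. So the factors are exactly the minimal closed nonabelian ideals.

Thus $\varphi$ induces topological isomorphisms $\varphi_x:\mathfrak l_x\to\tilde{\mathfrak l}_y$. In particular $A=\widetilde A$. For $W_N$ and $CK_6$, part (1) now follows from Theorem C. In Steps 2 and 3 we assume type $K$ or $S$.

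**Step 2: changing the coordinate.** Let $\sigma(t)=ct^{\pm1}$. Then $\sigma\delta\sigma^{-1}=w\delta$, where $w$ is a square in $R^\times$. Transporting $\mathfrak l$ by $\sigma$ gives a form over $(R,w\delta)$. Replacing $\delta$ by $w\delta$ on every extension changes neither the constants nor the ring of differential operators.

There is an invertible differential operator over $R$ giving isomorphisms $\Theta:\mathfrak g(E,w\delta)\to\mathfrak g(E,\delta)$ compatible with $\operatorname{vec}$. To construct it, first identify the symbol $d$ for $w\delta$ with $wd$.

- In type $S$, the divergence becomes $\operatorname{div}_{-w'/w}$. By (4), we may follow with $\gamma_g^{-1}$ for $g=\operatorname{diag}(w,1,\dots,1)$.
- For $K_N$, follow with $\xi_i\mapsto w^{-1/2}\xi_i$. This gives $\Theta(f\xi_I)=w^{1-|I|/2}f\xi_I$.
- For $K_4'$, lift the last map by setting $\Theta(fv_*)=fv_*$. Its failure to preserve brackets is a bidifferential operator killed by $\delta$, hence zero.

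So the transported algebra is also a form over $(R,\delta)$, with its cocycle conjugated by $\Theta$. In type $K$, the map $\Theta$ is scalar on $T$, so the image of the cocycle under $\rho$ is unchanged. In type $S$, the map $\Theta$ acts on outer derivations by an element of $\Gamma(R^\delta)=\Gamma(\mathbb C)$. So the class of the image under $\kappa$ is unchanged, and this class determines the form by the proof of Theorem C.

Hence transport of the Lie superalgebra corresponds to transport of $(\mathcal P,\nabla)$. This proves the "if" direction of (1).

**Step 3: isomorphisms are differential operators.** The kernel of $\operatorname{vec}$ is the largest ideal of $(\mathfrak l_x)_{\rm even}$ contained in $F^0$. This holds because no nonzero ideal of $\mathcal O_x\delta$ consists of fields vanishing at $x$. By (F1), $\varphi_x$ respects this kernel. So $\varphi$ induces an automorphism of the Witt algebra $\operatorname{Der}R$.

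It is classical that every such automorphism comes from some $t\mapsto ct^{\pm1}$. By Step 2, we may assume that it is the identity. Continuity then forces $y=x$. Regard $\varphi_x$ as an automorphism of $\mathfrak g(\mathcal O_x)$ inducing the identity on $\mathcal O_x\delta$.

The graded automorphism $\operatorname{gr}\varphi_x$ fixes $d$. By (F2), there is $g\in G_0(\mathbb C)$ such that $\varphi_xs(g)^{-1}$ has trivial associated graded. Its logarithm converges to a continuous derivation $\theta$ inducing zero on $\mathcal O_x\delta$. By (F3), $\theta\in\mathfrak j(\mathcal O_x)$.

Operators of degree $\ge0$ over $\mathcal O_x$ have bounded order and form an algebra closed under pointwise limits. Hence $\exp\theta$, and therefore $\varphi_x$, is a differential operator.

A sufficiently high iterated commutator of $\varphi_x$ with $t$ thus vanishes. The same holds for its restriction $\varphi:R^m\to R^m$, so $\varphi$ is a differential operator over $R$. The argument applies equally to $\varphi^{-1}$. Bidifferential operators over $R$ are determined by their values on $R$, so $\varphi$ is an isomorphism of $R$-conformal superalgebras. This proves (1).

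**Step 4: proof of (2).** We adapt the centroid argument of [KLP]. For a complex conformal isomorphism $\varphi$, put $\tau=\varphi^{-1}t\varphi-t$. Since $[\partial,t]=1$, the map $\tau$ commutes with $\partial$. By equation (1),
$$\tau(a_{(n)}b)=(\tau a)_{(n)}b=a_{(n)}(\tau b).$$
It follows that $\tau t(a_{(n)}b)=(\tau a)_{(n)}(tb)=t\tau(a_{(n)}b)$. As products span $\mathcal L$, the map $\tau$ is $R[\partial]$-linear.

It therefore acts continuously on $\mathfrak l_x$ and commutes with all inner derivations. In particular, it preserves the finite-dimensional space $V=\ker\operatorname{ad}d$. Choose an eigenvector in $V$, taking it odd if $A=K_4'$, and let $\lambda$ be its eigenvalue. The $\lambda$-eigenspace is a closed noncentral ideal, so it is all of $\mathfrak l_x$.

Thus $\varphi^{-1}t\varphi=t+\lambda$. This operator is invertible on the free $R$-module $\mathcal L$, so $\lambda=0$. ∎

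For example, let $N\ge3$ and $\gamma,\tilde\gamma\in\mathbb C$. The complex conformal superalgebras $S_N^{\gamma/t,0}$ and $S_N^{\tilde\gamma/t,0}$ are isomorphic exactly when $\tilde\gamma\equiv\gamma\pmod{\mathbb Z}$. Their Lie superalgebras are isomorphic exactly when $\tilde\gamma\equiv\pm\gamma\pmod{\mathbb Z}$. So, unlike in [CP1], passing to the Lie superalgebra can identify distinct forms.

## References

[CK1] N. Cantarini, V. G. Kac, *Infinite-dimensional primitive linearly compact Lie superalgebras*, Adv. Math. 207 (2006); arXiv:math/0511424.

[CK2] N. Cantarini, V. G. Kac, *Automorphisms and forms of simple infinite-dimensional linearly compact Lie superalgebras*, Int. J. Geom. Methods Mod. Phys. 3 (2006); arXiv:math/0601292.

[Ch] Z. Chang, *The automorphism group functor of the N=4 Lie conformal superalgebra*, arXiv:1302.3897.

[CP1] Z. Chang, A. Pianzola, *Automorphisms and twisted forms of the N=1,2,3 Lie conformal superalgebras*, arXiv:1201.5410.

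[CP2] Z. Chang, A. Pianzola, *On twisted large N=4 conformal superalgebras*, arXiv:1302.4802.

[CLY] H. Chen, M. Liu, Y. Yang, *Finite conformal models and the Kac–van de Leur conjecture*, arXiv:2611.29212.

[FK] D. Fattori, V. G. Kac, *Classification of finite simple Lie conformal superalgebras*, J. Algebra 258 (2002); arXiv:math-ph/0106002.

[K] V. G. Kac, *Classification of infinite-dimensional simple linearly compact Lie superalgebras*, Adv. Math. 139 (1998), 1–55.

[KLP] V. G. Kac, M. Lau, A. Pianzola, *Differential conformal superalgebras and their forms*, Adv. Math. 222 (2009), 809–861.

[P] A. Pianzola, *Vanishing of $H^1$ for Dedekind rings and applications to loop algebras*, C. R. Acad. Sci. Paris 340 (2005), 633–638.
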